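\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bd}{\mathbf d}
\newcommand{\bD}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}

\title[Master equation for MFGC with quadratic growth]{The master equation for Lasry--Lions monotone mean field games of controls with quadratic growth: well-posedness and the sharp moment threshold}
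\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove global well-posedness of the master equation for Lasry--Lions monotone mean field games of controls whose costs may grow quadratically in the state and need not be convex in it. This removes the Lipschitz hypothesis from the Lasry--Lions part of a theorem of Jackson and M\'esz\'aros, and it requires three derivatives of the data in place of five. Common noise of any constant intensity is allowed, its generator being understood as the Laplacian along translations. The solution is classical on the space $\cP_3$ of measures with a finite third moment. We show that the exponent $3$ is optimal, and so are our growth rates for the derivatives. In particular, without the Lipschitz hypothesis there is in general no classical solution on $\cP_2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
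\tableofcontents

\section{Introduction}

\subsection*{The master equation for MFGC}
The master equation of P.-L. Lions describes the equilibrium value of one agent in a mean field game as a function of time, of the agent's position, and of the distribution of the population. In a mean field game of controls (MFGC) \cite{GV,CL}, the running cost depends on the joint law of the states and the actions.

The data are a Lagrangian $L:\R^d\times\R^d\times\cP_2(\R^{2d})\to\R$, a terminal cost $G:\R^d\times\cP_2(\R^d)\to\R$, a horizon $T$, and a constant $\sigma_0\ge0$. An agent minimizes
\[
\E\Big[\int_t^TL(X_s,a_s,\mu_s)\,ds+G(X_T,m_T)\Big],\qquad dX_s=a_s\,ds+\sqrt2\,dW_s+\sqrt{2\sigma_0}\,dW^0_s .
\]
In equilibrium, $\mu_s$ and $m_s$ are the laws of $(X_s,a_s)$ and $X_s$ given $W^0$. Put $H(x,p,\mu)=\sup_a\{-a\cdot p-L(x,a,\mu)\}$. Let $\mu=\Phi(\nu)$ solve
\begin{equation}\label{fixed}
\mu=\big((x,p)\mapsto(x,-D_pH(x,p,\mu))\big)_\#\nu,
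\end{equation}
and set $\hat H(x,p,\nu)=H(x,p,\Phi(\nu))$. With $\nu_{t,m}=(\mathrm{Id},D_xU(t,\cdot,m))_\#m$, the master equation reads
\begin{equation}\label{ME}\tag{ME}
\begin{cases}
\displaystyle-\partial_tU-\Delta_{\rm id}U-\sigma_0\Delta_{\rm com}U+\hat H(x,D_xU,\nu_{t,m})\\[3pt]
\displaystyle\qquad+\int D_p\hat H\big(y,D_xU(t,y,m),\nu_{t,m}\big)\cdot D_mU(t,x,m,y)\,m(dy)=0,\\[3pt]
U(T,x,m)=G(x,m).
\end{cases}
\end{equation}
Here, with $\tau_\eta m$ denoting the translate of $m$ by $\eta\in\R^d$,
\begin{equation}\label{laplacians}
\Delta_{\rm id}U=\Delta_xU+\int\tr D_{ym}U\,dm,\qquad
\Delta_{\rm com}U=\Delta_\eta\big[U(t,x+\eta,\tau_\eta m)\big]_{\eta=0}.
\end{equation}
Writing the common noise through translations is a known device, see \cite{CS,BM}. If $U$ has bounded continuous second derivatives in $(x,m)$, the chain rule gives the usual formula $\Delta_{\rm com}U=\Delta_{\rm id}U+2\int\tr D_{xm}U\,dm+\iint\tr D_{mm}U\,dm\,dm$.

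Jackson and M\'esz\'aros \cite{JM} solved \eqref{ME} under assumptions on the data alone. Their standing regularity assumption permits quadratic growth in $x$, and it suffices for displacement monotone data. For Lasry--Lions monotone data \cite[Theorem 2.10]{JM} they also require
\begin{equation}\label{lip}
|D_xH(x,p,\mu)|\le C(1+|p|),\qquad|D_xG|\le C.
\end{equation}
This excludes every quadratic confinement. Consider for instance $L=\frac12|a|^2+V(x)+(K*\mu)(x,a)$, where $V$ is a smooth double well equal to $|x|^2$ at infinity, and $K$ is a smooth positive definite kernel with $|D_{aa}K|\le\frac12$. On long horizons, neither part of the main theorem of \cite{JM} applies to it. We determine what happens when \eqref{lip} is dropped.

\subsection*{Related literature}
\textit{Standard mean field games.} Global classical solutions under Lasry--Lions monotonicity go back to \cite{CDLL,CCD,CD}. In those works the state space is compact, or the costs are Lipschitz in $x$, or they are convex. For displacement monotone data see \cite{GMMZ,BMM}. Equilibria are understood in greater generality. Their existence and uniqueness with common noise and unbounded costs is treated in \cite{CDL}, and the recent preprint \cite{LT} studies their long time behavior for non-convex costs of quadratic growth.

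\smallskip\noindent
\textit{Mean field games of controls.} Propagation of monotonicity \cite{MZ} and global classical well-posedness \cite{LLMS} have been proved under smoothness assumptions on $\hat H$. After \cite{JM}, Li, Liao, Liu and Mou \cite{LLLM} derived the required properties of $\Phi$ from assumptions on $L$. Li, Liu, Mou and Wu \cite{LLMW} constructed weak solutions for data that are only Lipschitz in the measure, in a framework that allows quadratic growth. To our knowledge, all of these global well-posedness results produce a gradient $D_xU$ that is uniformly Lipschitz in $x$. Theorem \ref{thm.sharp} shows that this property fails in the class considered here. Our results appear to be new even when there is no interaction through the controls.

\subsection*{Main results and method}
The precise statements are Theorems \ref{thm.main} and \ref{thm.sharp}.

\begin{theorem}[Informal statement]
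Let $L$ and $G$ be Lasry--Lions monotone and satisfy the standing regularity assumption of \cite{JM}, with $C^3$ in place of $C^5$. Condition \eqref{lip} is not assumed.
\begin{enumerate}
\item For all $T>0$ and $\sigma_0\ge0$, \eqref{ME} has a unique classical solution on $[0,T]\times\R^d\times\cP_3(\R^d)$. Its derivatives $D_{xx}U$, $D_mU$, $D_{ym}U$ grow at most like $|x|^2$, $|y|^2$, $|y|^3$.
\item These three rates are attained, and $\cP_3$ cannot be replaced by $\cP_q$ for any $q<3$.
\end{enumerate}
\end{theorem}

Every term of \eqref{ME}, as defined in \eqref{laplacians}, is shown to exist and to be continuous. We do not construct the individual kernels $D_{xm}U$ and $D_{mm}U$, which \cite{JM} obtains under \eqref{lip}. They are not needed in \eqref{laplacians}, and they are absent from either form of the equation when $\sigma_0=0$.

The difficulty is that, at distance $R$ from the origin, the optimal feedback can change by an amount of order $R$ across a layer of width $1/R$. Thus $U(t,\cdot,\cdot)$ need not be displacement semi-monotone, and one cannot iterate a short time result as in \cite{JM}. We proceed as follows.

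\smallskip\noindent
\textit{Step 1 - equilibria.} We compare strategies through relative entropy, in the spirit of the weak formulation of \cite{CaL}. Existence follows because, in a monotone game, moving towards the best response reduces the optimality gap. This idea comes from learning theory \cite{HS,PP}.

\smallskip\noindent
\textit{Step 2 - the adjoint system.} We obtain $\delta U/\delta m$ from the adjoint of the linearized game. Monotonicity gives an $L^2$ estimate for it. This is not enough, because the common noise can carry the population into regions where the coefficients are arbitrarily large. The main new estimate says that, along a path of the common noise of size $R$, the adjoint state is amplified by at most $e^{CR^2}$. Together with the $L^2$ estimate, this yields a moment of order larger than two.

\smallskip\noindent
\textit{Step 3 - the equation.} The extra integrability gives differentiability in $m$ by duality. The second derivative along translations then comes from a dyadic Schauder argument of the kind used in \cite{Wa}.

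\smallskip\noindent
\textit{Step 4 - optimality.} We use the Hopf--Cole formula to place a moving layer at each scale $10^n$.

\subsection*{Structure of the paper}
Section \ref{sec.2} contains the assumptions and the main theorems. Sections \ref{sec.3}--\ref{sec.6} carry out the four steps. Three lemmas on backward equations are proved in Appendix \ref{app}.

\section{Notation, assumptions and main results}\label{sec.2}

\subsection{Notation}
We write $\br x=1+|x|$, $z=(x,a)$, $m(\psi)=\int\psi\,dm$, $M_q(m)=m(|\cdot|^q)$ and
\[
\lambda(m)=1+M_3(m)^{1/3}.
\]
The space $\cP_q$ carries the Wasserstein distance $\bd_q$. Linear derivatives $\frac{\delta}{\delta m}$ are normalized to vanish at $y=0$, and $D_m=D_y\frac\delta{\delta m}$, $D_{ym}=D_y^2\frac\delta{\delta m}$. Each application of $D_m$ or of a Euclidean derivative counts as one order. We use the local H\"older seminorm
\[
[\psi](y)=\sup_{0<|y'-y|\le1}|\psi(y')-\psi(y)|\,|y'-y|^{-1/2}.
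\]

\subsection{Regularity and monotonicity assumptions}

\begin{assumption}[Regularity]\label{as.reg}
The functions $L$ and $G$ are $C^3$. Their derivatives of orders $2$ and $3$ are bounded, and so are $D_\mu L$ and $D_mG$. For some $c_0,C_0>0$,
\[
D_{aa}L\ge c_0I,\qquad L(x,a,\mu)\ge c_0|a|^2-C_0,\qquad G\ge-C_0 .
\]
\end{assumption}

\begin{assumption}[Lasry--Lions monotonicity]\label{as.LL}
For all $\mu,\mu'\in\cP_2(\R^{2d})$ and $m,m'\in\cP_2(\R^d)$,
\[
(\mu-\mu')\big(L(\cdot,\mu)-L(\cdot,\mu')\big)\ge0,\qquad(m-m')\big(G(\cdot,m)-G(\cdot,m')\big)\ge0 .
\]
\end{assumption}

Assumption \ref{as.reg} is implied by \cite[Assumption 2.1]{JM}. Both assumptions are in force throughout. We record some consequences for $L$; the same ones hold for $G$.

A nonnegative function $\psi$ with bounded Hessian satisfies $|D\psi|^2\le C\psi$. Hence
\begin{equation}\label{growthL}
|L(z,\mu)|+|D_zL(z,\mu)|^2\le C\big(\br z^2+M_1(\mu)\big).
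\end{equation}
Let $k(z,\mu,z')=\frac{\delta L}{\delta\mu}(z,\mu,z')$. Integration along the segment from $\mu$ to $\mu'$ gives
\begin{equation}\label{taylorL}
\begin{gathered}
\|L(\cdot,\mu')-L(\cdot,\mu)\|_{C^2}\le C\bd_1(\mu,\mu'),\\
\Big\|L(\cdot,\mu')-L(\cdot,\mu)-\int k(\cdot,\mu,z')\,(\mu'-\mu)(dz')\Big\|_{C^1}\le C\bd_1(\mu,\mu')^2 .
\end{gathered}
\end{equation}
By uniform convexity, $H$ is $C^2$ in $(x,p)$ with bounded second derivatives. The functions $H$, $D_xH$, $D_pH$ are uniformly $\bd_1$-Lipschitz in $\mu$, and $|D_xH|+|D_pH|\le C(\br x+|p|+M_1(\mu)^{1/2})$.

The first part of the next lemma is known \cite{JM,LLLM}.

\begin{lemma}\label{lem.static}
\begin{enumerate}
\item Equation \eqref{fixed} defines a $\bd_1$-Lipschitz map $\Phi$ on $\cP_2(\R^{2d})$.
\item Let $Z,\rho,\beta$ be square integrable, with $Z\sim\mu$ and $\E\rho=0$. Then $\ell(\psi)=\E[\rho\psi(Z)+\beta\cdot D_a\psi(Z)]$ satisfies $(\ell\otimes\ell)(k(\cdot,\mu,\cdot))\ge0$. The same holds for $G$, with $\beta=0$.
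\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(X,P)\sim\nu$. The map $\mathcal T_Xa=D_aL(X,a,\cL(X,a))$ is Lipschitz on $L^2$. Adding the convexity inequalities at $a$ and at $a'$ and using Assumption \ref{as.LL}, we get $\E[(\mathcal T_Xa-\mathcal T_Xa')\cdot(a-a')]\ge c_0\E|a-a'|^2$. So $\mathcal T_Xa=-P$, which is equivalent to \eqref{fixed}, has exactly one solution.

Let $a'$ be the solution for $(X',P')$. Put $\delta=\E|(X,P)-(X',P')|$ and $\tilde a=-D_pH(X',P',\Phi(\nu))$. Then $\bd_1(\cL(X',\tilde a),\Phi(\nu))\le C\delta$. Hence $|\mathcal T_{X'}\tilde a+P'|\le C\delta$ almost surely, and so $\|\tilde a-a'\|_{L^2}\le C\delta$.

(2) By density we may assume that $\rho,\beta$ are bounded. Let $\mu'$ be the law of $Z+\eps(0,\beta)$ under the probability with density $1+\eps\rho$. Insert it in Assumption \ref{as.LL}, use \eqref{taylorL}, divide by $\eps^2$, and let $\eps\to0$.
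\end{proof}

\subsection{Main results}

\begin{definition}\label{def.sol}
A \emph{classical solution on $\cP_3$} is a continuous function $U$ on $[0,T]\times\R^d\times\cP_3$, equal to $G$ at time $T$, with the following properties for $t<T$.
\begin{enumerate}
\item The derivatives $\partial_tU$, $D_xU$, $D_{xx}U$, $\frac{\delta U}{\delta m}$, $D_mU$, $D_{ym}U$ exist and are jointly continuous. If $\sigma_0>0$, the same is true of the first two derivatives of $\eta\mapsto U(t,x+\eta,\tau_\eta m)$.
\item For some $C$, we have $|U|+|D_xU|^2\le C(|x|+\lambda(m))^2$. The quantities $\partial_tU$, $D_{xx}U$, $\br y^{-2}D_mU$, $\br y^{-3}D_{ym}U$, and the above $\eta$-derivatives at $\eta=0$, are bounded by $C(|x|+\lambda(m))^C$.
\item Equation \eqref{ME} holds at every point.
\end{enumerate}
\end{definition}

\begin{theorem}[Well-posedness without the Lipschitz condition]\label{thm.main}
Under Assumptions \ref{as.reg} and \ref{as.LL}, for every $T>0$ and $\sigma_0\ge0$, \eqref{ME} has a unique classical solution on $\cP_3$. It satisfies
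\begin{gather}
|U|+|D_xU|^2+|D_{xx}U|\le C(|x|+\lambda(m))^2,\label{main.x}\\
\Big|D_y^j\frac{\delta U}{\delta m}(t,x,m,y)\Big|\le C\lambda(m)^2(|y|+\lambda(m))^{1+j},\qquad j=0,1,2.\label{main.m}
\end{gather}
\end{theorem}

\begin{theorem}[Optimality]\label{thm.sharp}
Let $d\ge1$, $\sigma_0\ge0$, $0\le t_0<T$ and $L=\frac12|a|^2$. There is a smooth $G$ satisfying Assumptions \ref{as.reg} and \ref{as.LL}, with bounded derivatives of every order at least $2$, for which the solution $U$ has the following properties.
\begin{enumerate}
\item There are $c>0$ and points $y_n$ with $|y_n|\to\infty$ such that, for all $x$ and $m$,
\[
|D_{xx}U(t_0,y_n,m)|\ge c|y_n|^2,\quad|D_mU(t_0,x,m,y_n)|\ge c|y_n|^2,\quad|D_{ym}U(t_0,x,m,y_n)|\ge c|y_n|^3 .
\]
\item For each $q\in[1,3)$, $U$ has a unique continuous extension to $[0,T]\times\R^d\times\cP_q$. There is $m_*\in\bigcap_{q<3}\cP_q$ such that, for every $x$,
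\[
\lim_{h\downarrow0}h^{-1}\big(U(t_0+h,x,m_*)-U(t_0,x,m_*)\big)=-\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
A classical solution on $\cP_2$ in the sense of \cite{JM} has bounded second derivatives, so its restriction to $\cP_3$ satisfies Definition \ref{def.sol}. The two solutions therefore agree whenever \cite{JM} applies. The data of Theorem \ref{thm.sharp} satisfy every hypothesis of \cite[Theorem 2.10]{JM} except \eqref{lip}, and they admit no solution in the sense of that paper.
\end{remark}

\section{Analysis of the mean field equilibrium}\label{sec.3}

\subsection{Preliminaries}
Fix $t\in[0,T)$ and $\lambda\ge1$. Initial laws of the population will satisfy $\lambda(m)\le\lambda$. Constants never depend on $t$, and they depend on $\lambda$ only when we say so.

Let $W,W^0$ be independent Brownian motions vanishing at time $t$. The filtration $(\cF_s)$ is generated by them and by an independent atomless $\sigma$-field $\cF_t$. The filtration $(\cF^0_s)$ is generated by $W^0$. Put $\E_s=\E[\,\cdot\,|\cF_s^0]$ and $\E^0=\E_T$. We realize $W^0$ on its canonical space and compute $\E_s$ by integrating out everything except the path of $W^0$ up to time $s$, which can thus be frozen. A star denotes the running supremum of the norm. Set
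\[
\zeta=\sqrt{2\sigma_0}\,W^0,\qquad B=\sqrt2\,W+\zeta,\qquad\Lambda_s=\lambda+\zeta_s^*,\qquad w_s(y)=|y|+\Lambda_s .
\]

A \emph{field} is an $\cF^0$-progressive random function $V_s(y)$. Put $P_{s,r}\psi(y)=\E_s\psi(y+B_r-B_s)$. We say that $V$ \emph{has source} $F$ if
\begin{equation}\label{mild}
V_s=P_{s,r}V_r+\int_s^rP_{s,\theta}F_\theta\,d\theta,\qquad t\le s\le r\le T .
\end{equation}
This is the mild form of a backward stochastic heat equation. A \emph{weight} is a field $\varpi=\Lambda^jw^k$ with $j,k\ge0$. A \emph{gauge} is a pair $(\phi,\Psi)$ of nonnegative $\cF^0$-progressive processes such that $\Psi^2$ is a supermartingale and $\E_s\int_s^T\phi_r^2\,dr\le\Psi_s^2$.

Suppose that $dX=b(X)\,ds+dB$ for a field with $|b|\le Kw$. Gronwall's lemma gives
\begin{equation}\label{traj}
w_s(X_s)\le C_K(|X_t|+W^*_s+\Lambda_s),\qquad\E\Big[\sup_{r\ge s}w_r(X_r)^p\,\Big|\,\cF_s\Big]\le C_{K,p}\,w_s(X_s)^p .
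\end{equation}
The next three lemmas are proved in Appendix \ref{app}. In each of them $(\phi,\Psi)$ is a gauge and $\varpi$ is a weight.

\begin{lemma}[Gradient estimate]\label{lem.grad}
Let the $C^1$ field $V$ have source $F+F'$, where
\[
|V|\le\Psi\varpi,\qquad|F|\le Kw|DV|+\Psi w^2\varpi,\qquad|F'|+|DF'|\le\phi\,w^2\varpi .
\]
Suppose that $|DV|+w^{-1/2}[DV]\le\Psi w\varpi$ at time $T$, and that $|DV|\le M\Psi w^l\varpi$ for some constants $M,l$. Then $|DV|+w^{-1/2}[DV]\le C\Psi w\varpi$ on $[t,T]$. The constant depends on $K$, $l$ and the exponents of $\varpi$, but not on $M$.
\end{lemma}

\begin{lemma}[Chain rule]\label{lem.chain}
Let the $C^1$ field $V$ have source $F+F'$, with $F$ continuous in $y$, $|V|+|DV|+|F|\le\Psi\varpi$ and $|F'|+|DF'|\le\phi\varpi$. Let $X_s=y+\int_t^sa_r\,dr+B_s$, where $a$ is progressive and $a_T^*$ has moments of all orders. Then
\[
M_s=V_s(X_s)+\int_t^s(F_r+F'_r-a_r\cdot DV_r)(X_r)\,dr
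\]
is a martingale, and $d\langle M,W\rangle_s=\sqrt2\,DV_s(X_s)\,ds$.
\end{lemma}

\begin{lemma}[Linear equations]\label{lem.lin}
Let $b,F'$ be $C^1$ fields and let $g$ be an $\cF^0_T$-measurable $C^3$ function, with
\[
|b|\le Kw,\quad|Db|\le Kw^2,\quad|F'|\le\phi w,\quad|DF'|\le\phi w^2,\quad|g|\le\Psi_Tw_T,\quad\|Dg\|_{C^2}\le\Psi_T .
\]
There is a $C^1$ field $V$ with source $b\cdot DV+F'$ and $V_T=g$, such that $|V|\le C_K\Psi w$ and $|DV|\le C_K\Psi w^2$. If also $\phi\le K\Lambda^2\Psi$, then $|D^2V|+w^{-1/2}[D^2V]\le C_K\Psi w^3$, and $DV$ has source $D(b\cdot DV+F')$.
\end{lemma}

\subsection{The best response}
To treat running and terminal costs together, we write
\[
\int_s^{T+}h_r\,dr=\int_s^Th_r\,dr+h_T .
\]
In the term $h_T$, the function $L$ is to be read as $G$, the pair $(x,a)$ as $x$, and $\mu_T$ as a measure $m_T$ on $\R^d$.

An \emph{environment with constant $K\ge1$} is an $\cF^0$-progressive $\cP_2$-valued process $\mu$ with $M_1(\mu_s)\le K\Lambda_s$. A \emph{strategy with constant $K$} is a progressive pair $Z=(X,a)$ with $dX=a\,ds+dB$, $X_t\in L^3$ and $|a_s|\le K(|X_t|+W_s^*+\Lambda_s)$. Its \emph{flow} is $\nu_s=\cL(Z_s|\cF_T^0)$. Its cost in the environment $\mu$ is
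\[
J(\nu;\mu)=\E\int_t^{T+}\nu_s\big(L(\cdot,\mu_s)\big)\,ds .
\]

\begin{proposition}\label{prop.br}
Let $\mu$ be an environment with constant $K$. There is a field $u=u^\mu$ with source $-H(\cdot,Du,\mu)$ and $u_T=G(\cdot,m_T)$ such that, with $\alpha=-D_pH(\cdot,Du,\mu)$,
\begin{equation}\label{ubounds}
|u|+|Du|^2+|\alpha|^2\le C(|y|^2+K\Lambda),\qquad|D\alpha|+|D^2u|+w^{-1/2}[D^2u]\le C_Kw^2 .
\end{equation}
Here $C$ is independent of $K$. Every strategy $(X,a)$, with flow $\nu$, satisfies
\begin{equation}\label{verif}
c\,\E\int_t^T|a_s-\alpha_s(X_s)|^2ds\le J(\nu;\mu)-\E u_t(X_t)\le C\,\E\int_t^T|a_s-\alpha_s(X_s)|^2ds .
\end{equation}
\end{proposition}

\begin{proof}
Define $H^N$ as $H$, but with the supremum taken over $|a|\le N$. It is $C^{1,1}$ in $(x,p)$ and $N$-Lipschitz in $p$. Its first derivatives obey the same growth bound as those of $H$, uniformly in $N$.

Picard iteration in \eqref{mild}, as in the proof of Lemma \ref{lem.lin}, gives a solution $u^N$ for $H^N$. The gradient of each iterate has source $-D_xH^N-D^2u\,D_pH^N$, evaluated at the previous iterate, and $|D_pH^N|\le N$. So the iteration also bounds $D^2u^N$ and $[D^2u^N]$ by a fixed power of $w$, with a constant depending on $N$.

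By Lemma \ref{lem.chain}, $u^N$ is the value function over controls bounded by $N$, and the feedback $-D_pH^N(\cdot,Du^N,\mu)$ is optimal. Compare with the zero control and use coercivity. For the optimal control from $(s,y)$, this gives
\[
|u_s^N(y)|+\E_s\int_s^T|a_r|^2dr\le C(|y|^2+K\Lambda_s).
\]
Using the same control from nearby points, we get from \eqref{growthL} that
\[
|Du^N_s(y)|\le\E_s\int_s^{T+}|D_xL(Z_r,\mu_r)|\,dr\le C(|y|^2+K\Lambda_s)^{1/2}.
\]
Lemma \ref{lem.grad}, applied to $Du^N$ with $\varpi=w$ and a constant $\Psi$, gives the second order bounds uniformly in $N$. The functions $u^N$ decrease in $N$, so they converge in $C^2_{\rm loc}$, and the limit $u$ has the stated source. Finally, by Lemma \ref{lem.chain} the middle term of \eqref{verif} equals
\[
\E\int_t^T\big[L(X,a,\mu)+a\cdot Du(X)+H(X,Du(X),\mu)\big]ds,
\]
and the integrand is comparable to $|a-\alpha(X)|^2$.
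\end{proof}

The same verification applies from any time $s$, so $u^\mu$ is the value function. In particular,
\begin{equation}\label{ulip}
\|u_s^\mu-u_s^{\mu'}\|_\infty\le C\,\E_s\int_s^{T+}\bd_1(\mu_r,\mu_r')\,dr .
\end{equation}

\subsection{Existence and stability of the equilibrium}
We compare flows with the distance
\[
\bD(\nu,\nu')^2=\E\int_t^{T+}\Lambda_s^{-2}\,\bd_1(\nu_s,\nu'_s)^2\,ds .
\]

\begin{lemma}\label{lem.entropy}
Let $b$ be a $C^1$ field with $|b|\le Kw$ and $|Db|\le Kw^2$. Let $(X,b(X))$ and $(X',a')$ be strategies with the same initial law $m$, and put $\gamma_s=a'_s-b_s(X'_s)$. Let $m_s,m_s'$ be the laws of $X_s,X_s'$ given $\cF^0_T$. Then, for $\psi\ge0$,
\begin{equation}\label{hell}
|m'_s-m_s|(\psi)\le\big((m_s+m_s')(\psi^2)\big)^{1/2}\Big(\E^0\int_t^T|\gamma_r|^2dr\Big)^{1/2}.
\end{equation}
If $\lambda(m)\le\lambda$ and $(X',a')$ has constant $K$, the two flows satisfy $\bD(\nu,\nu')^2\le C_K\E\int_t^T|\gamma_r|^2dr$.
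\end{lemma}

\begin{proof}
Freeze $W^0$. The path $X$ is a measurable function of $(X_t,W)$, and $X'$ is the same function of $(X'_t,W+2^{-1/2}\int\gamma)$. We use F\"ollmer's inequality \cite{Le}: a Brownian motion plus a progressive drift $g$ has relative entropy at most $\frac12\E\int|g|^2$ with respect to Wiener measure. It shows that the entropy of $m_s'$ relative to $m_s$ is at most $\frac14\E^0\int|\gamma|^2$.

For densities $p,p'$ of these measures, the entropy dominates $\int(\sqrt{p'}-\sqrt p)^2$. So \eqref{hell} follows from the Cauchy--Schwarz inequality. Taking $\psi=w_s$ gives
\[
\bd_1(\nu_s,\nu'_s)\le\E^0|\gamma_s|+C_K\Lambda_s\Big(\E^0\int_t^T|\gamma_r|^2dr\Big)^{1/2},
\]
where the first term is absent at $s=T$. The last assertion follows.
\end{proof}

Fix $m$ with $\lambda(m)\le\lambda$. Let $\cR\mu$ be the flow, started from $m$, of the optimal feedback for $\mu$. An \emph{equilibrium} is an environment with $\cR\mu=\mu$. If $\nu$ is the flow of a strategy started from $m$, set
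\[
\gap(\nu)=J(\nu;\nu)-J(\cR\nu;\nu)\ge0 .
\]

\begin{proposition}\label{prop.eq}
There is an equilibrium $\mu$ whose constant $K_0$ is independent of $t,m,\lambda$. If $\nu$ is the flow of a strategy from $m$ with constant $K$, then $\bD(\nu,\mu)^2\le C_K\gap(\nu)$. In particular, the equilibrium is unique.
\end{proposition}

\begin{proof}
We use three inequalities, in which $\nu,\nu'$ are flows of strategies from $m$ and $\mu,\mu'$ are environments:
\begin{gather}
J(\nu;\mu)-J(\cR\mu;\mu)\ge c\,\bD(\nu,\cR\mu)^2,\label{coerc}\\
J(\nu;\nu')-J(\nu';\nu')\le J(\nu;\nu)-J(\nu';\nu),\label{mono}\\
\big|J(\nu;\mu)-J(\nu';\mu)-J(\nu;\mu')+J(\nu';\mu')\big|\le C\,\E\int_t^{T+}\bd_1(\mu_s,\mu_s')\,\bd_1(\nu_s,\nu_s')\,ds .\label{cross}
\end{gather}
The first follows from \eqref{verif} and Lemma \ref{lem.entropy}, with $c$ depending on the constants of $\mu$ and of the strategy. The second is Assumption \ref{as.LL}, and the third follows from \eqref{taylorL}. Since the right side of \eqref{mono} is at most $\gap(\nu)$, the first two give
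\begin{equation}\label{cauchy}
c\,\bD(\nu,\cR\nu')^2\le\gap(\nu)+\gap(\nu').
\end{equation}
Once an equilibrium is known to exist, this proves the stability assertion.

By \eqref{ubounds}, if $\mu$ has constant $K$ then $\cR\mu$ has constant $CK^{1/2}$. Choose $K_0$ with $CK_0^{1/2}\le K_0$. Let $\mathcal C$ be the convex hull of the flows $\cR\mu$, where $\mu$ ranges over environments with constant $K_0$. Its elements are environments with constant $K_0$. By randomizing at time $t$, they are also flows of strategies with a common constant. In the rest of this proof constants may depend on $\lambda$.

For $\nu\in\mathcal C$ put $\nu^\eps=(1-\eps)\nu+\eps\cR\nu$. Then
\[
\gap(\nu^\eps)=(1-\eps)\big[J(\nu;\nu^\eps)-J(\cR\nu;\nu^\eps)\big]+\big[J(\cR\nu;\nu^\eps)-J(\cR\nu^\eps;\nu^\eps)\big].
\]
The first bracket is at most $\gap(\nu)$, by \eqref{mono} for the pair $\nu^\eps,\nu$. Since $\bd_1(\nu^\eps_s,\nu_s)\le C\eps\Lambda_s$, \eqref{coerc} and \eqref{cross} bound the second bracket by
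\[
-c\,\bD(\cR\nu^\eps,\cR\nu)^2+C\eps\,\bD(\cR\nu^\eps,\cR\nu)\le C\eps^2.
\]
Thus $\inf_{\mathcal C}\gap\le(1-\eps)\inf_{\mathcal C}\gap+C\eps^2$ for all $\eps\in(0,1)$, and the infimum is zero.

Let $\nu^n$ be a minimizing sequence. By \eqref{cauchy} it is Cauchy for $\bD$, and $\bD(\nu^n,\cR\nu^n)\to0$. A subsequence converges almost everywhere in $\bd_1$. The moment bounds pass to the limit $\mu$, which is therefore an environment with constant $K_0$. Adding \eqref{coerc} for the environments $\mu$ and $\nu^n$ and using \eqref{cross}, we get $\bD(\cR\nu^n,\cR\mu)^2\le C\bD(\nu^n,\mu)\to0$. Hence $\cR\mu=\mu$.
\end{proof}

The equilibrium does not depend on the choice of $\lambda$. We define
\[
U(t,x,m)=u_t^\mu(x),\qquad U(T,\cdot,\cdot)=G .
\]
Taking $\lambda=\lambda(m)$ in \eqref{ubounds} proves \eqref{main.x}, together with a locally uniform H\"older bound on $D_{xx}U$ in $x$. Put
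\[
\cH(t,x,m)=\hat H(x,D_xU(t,x,m),\nu_{t,m}),\qquad\mathsf a(t,x,m)=-D_p\hat H(x,D_xU(t,x,m),\nu_{t,m}).
\]
Let $m_s$ be the first marginal of $\mu_s$. When $W^0$ is frozen up to time $s$, the rest of $\mu$ is an equilibrium started from $(s,m_s)$. Uniqueness gives $u_s=U(s,\cdot,m_s)$. Hence $\mu_s=\Phi(\nu_{s,m_s})$ and $\alpha_s=\mathsf a(s,\cdot,m_s)$ for almost every $s$, and \eqref{mild} becomes
\begin{equation}\label{dpp}
U(t,x,m)=\E\Big[U(r,x+B_r,m_r)-\int_t^r\cH(s,x+B_s,m_s)\,ds\Big].
\end{equation}

\section{Uniform estimates for the adjoint system}\label{sec.4}

Fix $x$ and $m$, and let $\mu,u,\alpha$ be the equilibrium objects. Let $Z=(X,\alpha(X))$ start from $m$, and let $Z^x$ use the same feedback from $x$. We write $\E^y$ and $\E^{0,y}$ for $\E$ and $\E^0$ conditioned on $X_t=y$. Inside expectations, $w_s$ stands for $w_s(X_s)$. Put $A_s=D_{aa}L(Z_s,\mu_s)$ and $k_s=k(\cdot,\mu_s,\cdot)$.

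Let $\mathbb H$ be the Hilbert space of square integrable progressive $\R^d$-valued processes, with the convention $\beta_T=0$. For $\beta\in\mathbb H$ set
\[
\rho^\beta_s=\frac1{\sqrt2}\int_t^s\beta\cdot dW,\qquad\ell_s^\beta(\psi)=\E^0\big[\rho^\beta_s\psi(Z_s)+\beta_s\cdot D_a\psi(Z_s)\big],\qquad(h,\beta)_s=\E_s\int_s^{T+}\ell_r^\beta(h_r)\,dr .
\]
Formally, $\ell^\beta$ is the variation of $\mu$ produced by a variation $\beta$ of the feedback. Since $\E^0\rho_s^\beta=0$,
\begin{equation}\label{ell}
|\ell_s^\beta(\psi)|\le C\|D\psi\|_\infty\,\E^0\big[w_s|\rho_s^\beta|+|\beta_s|\big],\qquad\E^0\big[w_s|\rho_s^\beta|\big]\le C\Lambda_s\Big(\E^0\int_t^s|\beta|^2\Big)^{1/2}.
\end{equation}
For a cut-off level $n$, define functions of $z'$ by
\[
f^0_s(z')=\E^0k_s(Z^x_s,z'),\qquad(\cK\beta)_s(z')=1_{\{\zeta_s^*\le n\}}\,\ell_s^\beta\big(k_s(\cdot,z')\big).
\]
They vanish at $z'=0$, and
\begin{equation}\label{fbound}
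\|Df_s^0\|_{C^1}\le C,\qquad\|D(\cK\beta)_s\|_{C^1}\le C\,\E^0\big[|\rho_s^\beta|+|\beta_s|\big].
\end{equation}
At $s=T$ these bounds hold in $C^2$. By Lemma \ref{lem.static}, $(\cK\beta,\beta)_s\ge0$.

\begin{proposition}\label{prop.adj}
For each $n$ there are $\beta\in\mathbb H$ and a field $v$, not depending on the choice of $\lambda$, with the following properties. Write $\rho=\rho^\beta$, $f=f^0+\cK\beta$ and $q=Dv+D_af(\cdot,\alpha)$.
\begin{enumerate}
\item The field $v$ has source $\alpha\cdot Dv+f(\cdot,\alpha)$, $v_T=f_T$, and $A_s\beta_s=-q_s(X_s)$.
\item $|D^jv_t|\le C\lambda^2w_t^{1+j}$ for $j=0,1,2$, and $[D^2v_t]\le C\lambda^2w_t^{7/2}$.
\item There are $p=p(\lambda)>2$ and an $\cF_T^0$-measurable $\Theta$ with $\E\Theta^p\le C_\lambda$ such that
\[
\|Df_s\|_{C^1}+\E^0\big[|\rho_s|+|\beta_s|\big]\le\Theta,\qquad|q_s|\le\Theta w_s^2,\qquad\E^y(\rho_T^*)^p\le C_\lambda\br y^p .
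\]
\end{enumerate}
The constants and the exponent $p$ are independent of $n$ and $x$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Construction and energy estimates}
The bilinear form $\E\int A\beta\cdot\beta'+(\cK\beta,\beta')_t$ is coercive on $\mathbb H$. It is bounded by \eqref{ell}, \eqref{fbound} and the cut-off. The Lax--Milgram theorem gives $\beta$ such that
\begin{equation}\label{LM}
\E\int_t^TA_s\beta_s\cdot\beta'_s\,ds+(f,\beta')_t=0\qquad\text{for all }\beta'\in\mathbb H .
\end{equation}
We measure the past and the future of $\beta$ by
\[
N_s=1+\int\br y\Big(\E^{0,y}\int_t^s|\beta|^2\Big)^{1/2}m(dy),\qquad e_s=\E_s\int_s^T|\beta|^2,
\]
and we put $\Psi_s^2=\E_sN_T^2+e_s$ and $\phi_s=N_s+\E^0|\beta_s|$. The process $N$ is increasing and $\cF^0$-adapted, and $N_T\le N_s+\lambda(\E^0\int_s^T|\beta|^2)^{1/2}$. With \eqref{traj} and the It\^o isometry given $X_t$, we obtain
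\begin{equation}\label{N}
\Psi_s^2\le C\lambda^2(N_s^2+e_s),\qquad\E^0|\rho_s|\le N_s,\qquad\E^0\big[w_r|\rho_s|\big]\le C\Lambda_rN_s\quad(r\ge s).
\end{equation}
In particular $\|Df_s\|_{C^1}\le C\phi_s$, and $(\phi,C\Psi)$ is a gauge. Lemma \ref{lem.lin} with $b=\alpha$ provides $v$ with the required source and terminal value, and
\begin{equation}\label{vbound}
|v|\le C\Psi w,\qquad|Dv|\le C\Psi w^2 .
\end{equation}

By Lemma \ref{lem.chain}, $M_s=v_s(X_s)+\int_t^sf_r(Z_r)\,dr$ is a martingale. It is square integrable because of the cut-off. Multiplying it by $\rho^{\beta'}$, we find
\begin{equation}\label{dual}
(f,\beta')_s=\E^0\big[\rho_s^{\beta'}v_s(X_s)\big]+\E_s\int_s^T\beta'_r\cdot q_r(X_r)\,dr .
\end{equation}
Comparison with \eqref{LM} gives $A\beta=-q(X)$. This proves (1).

Next take $\beta'=\beta1_{(s,T]}$ in \eqref{dual} and discard the nonnegative term $(\cK\beta',\beta')_s$. After time $s$, the function $f^0+\cK(\beta-\beta')$ has Lipschitz constant at most $CN_s$. So \eqref{ell} gives
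\[
c_0e_s\le-\big(f^0+\cK(\beta-\beta'),\beta'\big)_s\le CN_s\Lambda_se_s^{1/2},
\]
and consequently
\begin{equation}\label{energy}
\Psi_s\le C\lambda\Lambda_sN_s .
\end{equation}

We now bound $\phi_s$ for almost every $s$. Freeze $W^0$, and consider the operator
\[
\mathcal S\gamma=1_{\{\zeta^*_s\le n\}}D_{a'}\E^0\big[\gamma\cdot D_ak_s(Z_s,z')\big]\Big|_{z'=Z_s}.
\]
It is nonnegative on $L^2$ by Lemma \ref{lem.static}, and $|\mathcal S\gamma|\le C\E^0|\gamma|$. Write $\beta_s=-A_s^{-1}Dv_s(X_s)+\gamma$, where $\gamma=-A_s^{-1}D_af_s(Z_s)$ is bounded. By the definition of $f$,
\[
|A_s\gamma+\mathcal S\gamma|\le C\big(N_s+\E^0|Dv_s(X_s)|\big).
\]
Testing against $\gamma$ bounds $(\E^0|\gamma|^2)^{1/2}$ in the same way. Therefore
\begin{equation}\label{phi}
\phi_s\le C\big(N_s+\E^0|Dv_s(X_s)|\big)\le C\Lambda_s^2\Psi_s,\qquad|q|\le C\Psi w^2 .
\end{equation}
The second part of Lemma \ref{lem.lin} now applies. Since $\Psi_t\le C\lambda^2$ by \eqref{energy}, this proves (2).

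For the rest of the section, constants may depend on $\lambda$. In mean square, the bound on $Dv$ improves by one power of $w$.

\begin{lemma}\label{lem.L2}
For almost every $s$, $\ \E^0\big[w_s^{-2}(|Dv_s(X_s)|^2+|\beta_s|^2)\big]\le C\Psi_s^2$ and $\phi_s\le C\Lambda_s\Psi_s$.
\end{lemma}

\begin{proof}
Put $Y_s=Dv_s(X_s)$ and $g_s=(D\alpha_s^\top q_s)(X_s)+D_xf_s(Z_s)$. By Lemma \ref{lem.chain} applied to $Dv$, the process $Y+\int g$ is a martingale given $X_t$. With $\pi_r=(1-(r-s)w_s(X_s)^2)_+$, it follows that
\[
Y_s=\E\Big[\pi_TY_T+\int_s^T(\pi_rg_r-\dot\pi_rY_r)\,dr\,\Big|\,\cF_s\Big].
\]
By (1), $|Y_r|\le C(|\beta_r|+\phi_r)$ and $|g_r|\le Cw_r(X_r)^2(|\beta_r|+\phi_r)$. The integral runs over an interval of length at most $w_s(X_s)^{-2}$. The Cauchy--Schwarz inequality and \eqref{traj} give
\[
|Y_s|\le Cw_s(X_s)\Big(\Psi_s+\E\Big[\int_s^T|\beta|^2\,\Big|\,\cF_s\Big]^{1/2}\Big).
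\]
Since $e_s\le\Psi_s^2$, this proves the bound on $Y$. The first inequality in \eqref{phi} then gives the bound on $\phi$. The bound on $\beta$ follows from $|\beta|\le C(|Y|+\phi)$.
\end{proof}

\subsection{The pathwise estimate}

\begin{lemma}\label{lem.path}
For $t\le r\le s\le T$, almost surely, $N_s\le e^{C\Lambda_s^2}N_r$.
\end{lemma}

\begin{proof}
Freeze the whole path of $W^0$, put $R=\Lambda_s$, and let $\theta\in[r,s]$. We treat the agents within distance $O(R)$ of the origin by displacing their trajectories, and the others by changing their density.

\textbf{Step 1: splitting the population.} By \eqref{traj}, $w_\theta(X_\theta)\le C_1(|X_t|+W_T^*+R)$. Let $\cB_\theta=\{w_\theta(X_\theta)\le2C_1R\}$. Outside $\cB_\theta$ we have $w_\theta(X_\theta)\le2C_1(|X_t|+W^*_T)$. Therefore
\begin{equation}\label{tail}
\E^{0,y}\big[w_\theta^j1_{\cB_\theta^c}\big]\le C_j\br y^j,
\end{equation}
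with no factor of $R$. On $\cB_\theta$ we have $|D\alpha_\theta(X_\theta)|\le C_2R^2$. Define $S$ by
\[
\dot S=(2C_2+1)R^2S+R^2\Psi^2,\qquad S_r=0 .
\]
It is finite by \eqref{energy}. Integration and the Cauchy--Schwarz inequality give
\begin{equation}\label{S}
R^2\int_r^\theta(\Psi^2+S)\le S_\theta,\qquad R^2\int_r^\theta e^{C_2R^2(\theta-\theta')}\Psi_{\theta'}\,d\theta'\le S_\theta^{1/2}.
\end{equation}
To estimate $N_\theta-N_r$, use Lemma \ref{lem.L2} on $\cB$, and \eqref{phi} and \eqref{tail} outside $\cB$. This gives
\begin{equation}\label{NS}
N_\theta\le N_r+C\Big(R+\int\br y^3m(dy)\Big)\Big(\int_r^\theta\Psi^2\Big)^{1/2}\le N_r+CS_\theta^{1/2}.
\end{equation}

\textbf{Step 2: the displacement.} Let $\dot\xi=1_{\cB}(D\alpha(X)\xi+\beta)$ with $\xi_r=0$. On $\cB$, the variable $\beta$ has $L^2$ norm at most $CR\Psi$ and supremum at most $CR^2\Psi$. By Gronwall's lemma and \eqref{S},
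\begin{equation}\label{xi}
(\E^0|\xi_\theta|^2)^{1/2}\le CR^{-1}S_\theta^{1/2},\qquad|\xi_\theta|\le CS_\theta^{1/2}.
\end{equation}
We have $\beta=(\dot\xi-D\alpha(X)\xi)+\hat\beta$, where $\hat\beta=1_{\cB^c}(\beta+D\alpha(X)\xi)$. By \eqref{phi}, \eqref{tail}, \eqref{S} and \eqref{xi},
\begin{equation}\label{hatbeta}
\E^{0,y}\int_r^\theta|\hat\beta|^2\le C\br y^4\int_r^\theta(\Psi^2+S)\le C\br y^4R^{-2}S_\theta .
\end{equation}

We use Bismut's integration by parts formula \cite{Bi}. If $\psi\in C^1$ and $\psi,D\psi$ have polynomial growth, then
\[
\frac1{\sqrt2}\,\E^{0,y}\Big[\psi(X_\theta)\int_r^\theta(\dot\xi-D\alpha(X)\xi)\cdot dW\Big]=\E^{0,y}\big[\xi_\theta\cdot D\psi(X_\theta)\big].
\]
To verify it here, note that $\xi$ and $\dot\xi$ are adapted and bounded. The process $X+\eps\xi$ solves the equation of $X$ with the extra drift $\eps\dot\xi+\alpha(X)-\alpha(X+\eps\xi)$. If $D\alpha$ is bounded, remove this drift by Girsanov's theorem and differentiate at $\eps=0$. In general, cut $\alpha$ off outside a large ball, keep $\xi$ fixed, and pass to the limit using \eqref{traj}.

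Taking $\psi=v_\theta$ and integrating in $y$, we obtain
\[
\E^0[\rho_\theta v_\theta(X_\theta)]=\E^0[\rho_rv_\theta(X_\theta)]+\E^0[\xi_\theta\cdot Dv_\theta(X_\theta)]+\frac1{\sqrt2}\E^0\Big[v_\theta(X_\theta)\int_r^\theta\hat\beta\cdot dW\Big].
\]
The first term is at most $C\Psi_\theta RN_r$, by \eqref{N} and \eqref{vbound}. The second is at most $C\Psi_\theta S_\theta^{1/2}$. Indeed, on $\cB_\theta$ we use the first bound in \eqref{xi} and Lemma \ref{lem.L2}, and outside $\cB_\theta$ we use the second bound, \eqref{vbound} and \eqref{tail}. By \eqref{hatbeta}, the third term is at most
\[
C\int\Psi_\theta R\br y\cdot\br y^2R^{-1}S_\theta^{1/2}\,m(dy)\le C\Psi_\theta S_\theta^{1/2}.
\]

\textbf{Step 3: closing the estimate.} Take $\beta'=\beta$ in \eqref{dual} at time $\theta$ and discard $(\cK\beta,\beta)_\theta\ge0$. By \eqref{ell} and \eqref{N}, $|(f^0,\beta)_\theta|\le C\Lambda_\theta\Psi_\theta$. Hence
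\[
c_0e_\theta\le\E^0[\rho_\theta v_\theta(X_\theta)]-(f^0,\beta)_\theta\le C\Psi_\theta\big(RN_r+S_\theta^{1/2}\big).
\]
Combining this with \eqref{N} and \eqref{NS} gives $\Psi_\theta^2\le C(R^2N_r^2+S_\theta)$ for almost every $\theta$. So $\dot S\le CR^2(S+R^2N_r^2)$, and $S_s\le e^{CR^2}N_r^2$. Now use \eqref{NS} once more.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop.adj}}
Let $C_3$ be the constant in Lemma \ref{lem.path}. We claim that there is $h>0$ such that, for $0\le s-r\le h$, $\kappa\in[0,1]$ and $\delta\in(0,1]$,
\begin{equation}\label{step}
\E_r\big[N_s^{2+\delta}e^{\kappa\Lambda_s^2}\big]\le C\delta^{-1}N_r^{2+\delta}e^{\kappa'\Lambda_r^2},\qquad\kappa'=4\kappa+(4C_3+1)\delta .
\end{equation}
On $\{\Lambda_s\le2\Lambda_r\}$, apply Lemma \ref{lem.path} to the factor $N_s^\delta$ only. For the factor $N_s^2$, use \eqref{energy} in the form
\[
\E_rN_s^2\le C\Lambda_r^2N_r^2\le C\delta^{-1}e^{\delta\Lambda_r^2}N_r^2.
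\]
On $\{\Lambda_s>2\Lambda_r\}$ we have $\Lambda_s\le2\sup_{[r,s]}|\zeta-\zeta_r|$. By Lemma \ref{lem.path}, this event contributes at most
\[
N_r^{2+\delta}\,\E\exp\Big(4(3C_3+1)\sup_{[r,s]}|\zeta-\zeta_r|^2\Big),
\]
and the expectation is bounded if $h$ is small. This proves \eqref{step}.

Iterate \eqref{step} backwards from $s=T$ and $\kappa=0$. At most $\lceil T/h\rceil$ steps are needed, so $\kappa$ stays below $1$ if $\delta$ is small. Since $N_t=1$, we obtain $\E N_T^{2+\delta}\le C$.

Take $\Theta=C\Lambda_T^2N_T$ and $p\in(2,2+\delta)$. The first two bounds in (3) follow from \eqref{energy}, \eqref{phi} and Lemma \ref{lem.L2}. Moreover, $|M_T|\le C\Theta\sup_sw_s(X_s)$, so $\E^y|M_T|^p\le C\br y^p$ by H\"older's inequality. We also have $2\int_t^T|Dv(X)|^2\le\langle M\rangle_T$ and $|\beta|\le C(|Dv(X)|+\Theta)$. The Burkholder--Davis--Gundy inequalities, applied to $M$ and then to $\rho$, give the last bound in (3). \qed

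\section{Existence and uniqueness of classical solutions}\label{sec.5}

\subsection{Differentiability in the measure}
By Proposition \ref{prop.adj}(2), the deterministic functions $v_t$ converge in $C^2_{\rm loc}$ along a subsequence $n\to\infty$. Let $\bar v$ be such a limit. It satisfies the same bounds.

\begin{proposition}\label{prop.diff}
Let $\lambda(m),\lambda(m')\le\lambda$ and $m^\eps=(1-\eps)m+\eps m'$, with $\eps\in(0,1]$. There are $C,\kappa>0$, depending on $\lambda$, such that
\[
\big|U(t,x,m^\eps)-U(t,x,m)-\eps(m'-m)(\bar v)\big|\le C\br x^2\eps\,\omega_1(\eps),
\]
where $\omega_1(\eps)=\int\br y^3\min\{1,\br y\eps^\kappa\}\,m(dy)$.
\end{proposition}

\begin{proof}
Constants may depend on $\lambda$. Let $\mu^\eps,m_s^\eps,u^\eps,\alpha^\eps$ be the equilibrium objects for $m^\eps$. Put $\delta u=u^\eps-u$, $\delta\alpha=\alpha^\eps-\alpha$ and $\mathsf d_s=\bd_1(\mu_s^\eps,\mu_s)\le C\Lambda_s$.

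\textbf{Step 1: stability.} Let $\tilde\mu$ be the flow of $\alpha^\eps$ started from $m$. Then $\bd_1(\tilde\mu_s,\mu_s^\eps)\le C\eps\Lambda_s$ and $J(\tilde\mu;\mu^\eps)\le J(\mu;\mu^\eps)$. By \eqref{coerc}--\eqref{cross},
\[
c\,\bD(\tilde\mu,\mu)^2\le J(\tilde\mu;\mu)-J(\mu;\mu)\le J(\tilde\mu;\tilde\mu)-J(\mu;\tilde\mu)\le C\eps\,\bD(\tilde\mu,\mu).
\]
Hence $\bD(\mu^\eps,\mu)\le C\eps$.

Put $(\Psi_s^\eps)^2=\eps^2+\E_s\int_s^{T+}(\mathsf d_r/\Lambda_r)^2dr$. By \eqref{ulip}, $|\delta u|\le C\Psi^\eps\Lambda$. The field $\delta u$ has source $F+F'$, where
\[
F=H(\cdot,Du,\mu)-H(\cdot,Du^\eps,\mu),\qquad F'=H(\cdot,Du^\eps,\mu)-H(\cdot,Du^\eps,\mu^\eps).
\]
These satisfy $|F|\le Cw|D\delta u|$ and $|F'|+|DF'|\le C\mathsf dw^2$. We apply Lemma \ref{lem.grad} with $\varpi=\Lambda$. Its terminal condition holds by \eqref{taylorL}, and its a priori condition holds because $\Psi^\eps\ge\eps$. We get $|D\delta u|\le C\Psi^\eps\Lambda w$, and so
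\begin{equation}\label{dalpha}
|\delta\alpha_s|\le C\chi_sw_s,\qquad\chi_s=\Lambda_s\Psi_s^\eps+\mathsf d_s .
\end{equation}

Let $\bar\chi^2=\int_t^{T+}\chi_s^2\,ds$. The variable $\bar\chi/\Lambda_T$ is bounded, and its $L^2$ norm is $O(\eps)$. Let $p'<2$ be conjugate to the exponent $p$ of Proposition \ref{prop.adj}. Choose $p''\in(p',2)$ and put $\kappa=2/p''-1$. H\"older's inequality gives, for every $j$,
\begin{equation}\label{chi}
\|\Lambda_T^j\bar\chi\|_{L^{p'}}\le C_j\eps,\qquad\|\Lambda_T^j\bar\chi^2\|_{L^{p'}}\le C_j\eps^{1+\kappa}.
\end{equation}
This is where $p>2$ is needed.

In what follows we use the adjoint system at level $n$. We write $a\approx b$ if $|a-b|\le C\br x^2\eps\omega_1(\eps)+o(1)$ as $n\to\infty$. Note that $\omega_1(\eps)\ge\eps^\kappa$.

\textbf{Step 2: the equation for $\delta u$.} Put
\[
\delta L_s=L(\cdot,\mu_s^\eps)-L(\cdot,\mu_s),\qquad\overline{\delta L}_s=\int k_s(\cdot,z')\,(\mu_s^\eps-\mu_s)(dz').
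\]
By \eqref{taylorL}, $\|\delta L_s-\overline{\delta L}_s\|_{C^1}\le C\chi_s^2$. Along the feedback $\alpha$, from any initial point, Lemma \ref{lem.chain} shows that
\begin{equation}\label{dumart}
\delta u_s(X_s)+\int_t^s\big(\delta L_r(Z_r)-\mathcal E_r\big)dr
\end{equation}
is a martingale. Here $\mathcal E=L(Z,\mu^\eps)+(\alpha\cdot Du^\eps)(X)+H(X,Du^\eps(X),\mu^\eps)$, so that $0\le\mathcal E\le C|\delta\alpha(X)|^2$. Starting from $x$ and using \eqref{dalpha} and \eqref{chi}, we get
\begin{equation}\label{id1}
\delta u_t(x)\approx\E\int_t^{T+}(\mu^\eps_s-\mu_s)(f_s^0)\,ds .
\end{equation}

Now start from $m$ and multiply \eqref{dumart} by $\rho$. This gives
\[
\E\int_t^{T+}\rho\,\delta L(Z)=\E\int_t^T\big(\rho\,\mathcal E+\beta\cdot D\delta u(X)\big).
\]
The optimality conditions $Du=-D_aL(\cdot,\alpha,\mu)$ and $Du^\eps=-D_aL(\cdot,\alpha^\eps,\mu^\eps)$ imply
\[
\big|D\delta u(X)+A\,\delta\alpha(X)+D_a\delta L(Z)\big|\le C\min\{\chi w(X),\chi^2w(X)^2\}.
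\]
By Proposition \ref{prop.adj}(3), \eqref{traj} and \eqref{chi},
\[
\E^y\!\int_t^T|\rho|\,\mathcal E\le C\br y^3\eps^{1+\kappa},\qquad\E^y\!\int_t^T|\beta|\min\{\chi w,\chi^2w^2\}\le C\br y^3\min\{\eps,\br y\eps^{1+\kappa}\}.
\]
Since $A\beta=-q(X)$, it follows that $(\delta L,\beta)_t\approx\E\int_t^Tm_s(q_s\cdot\delta\alpha_s)\,ds$.

Replacing $\delta L$ by $\overline{\delta L}$ costs at most $C\E[\Theta\bar\chi^2]\le C\eps^{1+\kappa}$. On $\{\zeta_s^*\le n\}$, Fubini's theorem gives $\ell_s^\beta(\overline{\delta L}_s)=(\mu_s^\eps-\mu_s)((\cK\beta)_s)$. The complementary event contributes at most $C\E[1_{\{\zeta_T^*>n\}}\Lambda_T\Theta]=o(1)$. Thus
\begin{equation}\label{id2}
\E\int_t^{T+}(\mu^\eps_s-\mu_s)\big((\cK\beta)_s\big)\,ds\approx\E\int_t^Tm_s(q_s\cdot\delta\alpha_s)\,ds .
\end{equation}

\textbf{Step 3: the equation for $v$.} Apply Lemma \ref{lem.chain} to $v$ along both equilibria and subtract. We obtain
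\[
\E\int_t^{T+}(\mu^\eps_s-\mu_s)(f_s)\,ds=\eps(m'-m)(v_t)+\E\int_t^Tm^\eps_s\big(f_s(\cdot,\alpha_s^\eps)-f_s(\cdot,\alpha_s)+\delta\alpha_s\cdot Dv_s\big)ds .
\]
The last integrand equals $m_s^\eps(q_s\cdot\delta\alpha_s)+O(\Theta\Lambda_s^2\chi_s^2)$.

We wish to replace $m_s^\eps$ by $m_s$. Apply \eqref{hell} separately for each initial point, using \eqref{dalpha}, and combine it with the trivial bound. This gives
\[
|m_s^\eps-m_s|(w_s^3)\le C\Lambda_T^4\Big(\eps+\int\br y^3\min\{1,\br y\bar\chi\}\,m(dy)\Big).
\]
Since $|q\cdot\delta\alpha|\le C\Theta\chi w^3$, \eqref{chi} shows that the replacement costs at most $C\eps\omega_1(\eps)$. Hence
\begin{equation}\label{id3}
\E\int_t^{T+}(\mu^\eps_s-\mu_s)(f_s)\,ds\approx\eps(m'-m)(v_t)+\E\int_t^Tm_s(q_s\cdot\delta\alpha_s)\,ds .
\end{equation}
Subtract \eqref{id2} from \eqref{id3}, use \eqref{id1}, and let $n\to\infty$.
\end{proof}

Apply Proposition \ref{prop.diff} at each point of the segment from $m$ to $m'$, in both directions. It shows that $U$ is Lipschitz along the segment, and it identifies the derivative. So $\frac{\delta U}{\delta m}(t,x,m,y)=\bar v(y)-\bar v(0)$ is a linear derivative of $U$, and \eqref{main.m} follows from Proposition \ref{prop.adj}(2).

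From now on $\Pi$ denotes a quantity of the form $C\lambda^C$, where $\lambda$ bounds $\lambda(\cdot)$ for the measures involved. By \eqref{main.m} with $j=0,1$,
\begin{equation}\label{Ulip}
|U(t,x,\cL(\xi))-U(t,x,\cL(\xi'))|\le\Pi\,\E\min\{\Xi,\ \Xi^2|\xi-\xi'|\},\qquad\Xi=1+|\xi|+|\xi'| .
\end{equation}

\begin{lemma}\label{lem.cont}
The function $U$ is continuous. For $t<T$, so are $D_xU$, $D_{xx}U$, $\frac{\delta U}{\delta m}$, $D_mU$ and $D_{ym}U$. With $\varrho=|s-t|^{1/2}+|x-x'|+\bd_3(m,m')$ and $r=1+|x|+|x'|$,
\begin{equation}\label{holder}
|\mathsf a(s,x',m')-\mathsf a(t,x,m)|+r^{-1}|\cH(s,x',m')-\cH(t,x,m)|\le\Pi\,r^{3/2}\varrho^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ulip}, $U$ is $\Pi$-Lipschitz for $\bd_3$. Along the equilibrium, $\lambda(m_s)\le C\Lambda_s$ and $\bd_3(m_{t+h},m)\le C(\sqrt h+\zeta^*_{t+h}+h\Lambda_T)$. So \eqref{dpp} and \eqref{main.x} give
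\[
|U(t+h,x,m)-U(t,x,m)|\le\Pi\big(\br x\sqrt h+\br x^2h\big).
\]
Thus $U$ is continuous.

Third moments are uniformly integrable on compact subsets of $\cP_3$, so $\omega_1(\eps)\to0$ uniformly on such sets. Take $m'=\delta_y$ and $m'=\delta_0$ in Proposition \ref{prop.diff}. It follows that $\frac{\delta U}{\delta m}$ is, on compact sets, a uniform limit of continuous difference quotients. The derivatives in $x$ and $y$ are then continuous by the locally uniform $C^{2,1/2}$ bounds.

We first prove the bound \eqref{holder} for $D_xU$. If $r\varrho\ge1$, it follows from \eqref{main.x}. Otherwise, on the unit ball around $x$ the function $U(s,\cdot,m')-U(t,\cdot,m)$ is bounded by $\Pi r\varrho$ and its Hessian by $\Pi r^2$. Interpolation bounds its gradient at $x$ by $\Pi r^{3/2}\varrho^{1/2}$. Changing $x$ to $x'$ costs $\Pi r^2\varrho$, which is smaller.

Integrating this estimate against an optimal coupling gives $\bd_1(\nu_{s,m'},\nu_{t,m})\le\Pi\varrho^{1/2}$. Lemma \ref{lem.static}(1) completes the proof.
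\end{proof}

\subsection{Regularity along translations}

\begin{proposition}\label{prop.trans}
Let $\sigma_0>0$ and $t<T$. Then $\eta\mapsto U(t,x+\eta,\tau_\eta m)$ is $C^2$. Its first two derivatives at $\eta=0$ are continuous in $(t,x,m)$ and bounded by $\Pi\br x^C$.
\end{proposition}

\begin{proof}
We compare the equilibrium with a flow whose drift is frozen. Let $\xi\sim m$ be $\cF_t$-measurable. Put $\bar X_h=\xi+h\,\mathsf a(t,\xi,m)+\sqrt2\,W_{t+h}$ and $\bar m_h=\cL(\bar X_h)$. Define
\[
g_h(\eta)=\E\,U\big(t+h,x+\eta+B_{t+h},\tau_{\eta+\zeta_{t+h}}\bar m_h\big)-h\,\cH(t,x,m).
\]
The function to be studied is $g_0$. Let $0\le h'\le h\le T-t$ and $\zeta'=\zeta_{t+h}-\zeta_{t+h'}$. Then $g_h(\eta)-g_{h'}(\eta)=\E\,e_{h',h}(\eta+\zeta_{t+h'})$, where
\begin{align*}
e_{h',h}(\eta)={}&\E\,U\big(t+h,x+\eta+\sqrt2W_{t+h}+\zeta',\tau_{\eta+\zeta'}\bar m_h\big)\\
&-\E\,U\big(t+h',x+\eta+\sqrt2W_{t+h'},\tau_\eta\bar m_{h'}\big)-(h-h')\cH(t,x,m).
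\end{align*}

\textbf{Step 1: the error at one scale.} We claim that
\begin{equation}\label{eh}
|e_{h',h}(\eta)|\le\Pi\br x^C\big(1+|\eta|/\sqrt h\big)^Ch\,\omega_2(h),
\end{equation}
where $\Pi$ involves only $\lambda(m)$ and
\[
\omega_2(h)=h^{1/4}+\int\br y^3\min\big\{(\br y^2h)^{1/4},(\br y^2h)^{-1}\big\}\,m(dy).
\]
Let $X'$ be the equilibrium state process started at time $t+h'$ from $\bar X_{h'}+\eta$, and let $m_s'$ be its conditional law. Apply \eqref{dpp} from time $t+h'$ to the second term of $e_{h',h}$. Two errors remain. One is the time integral of $\cH(s,\cdot,m_s')-\cH(t,x,m)$. The other is the difference between the values of $U(t+h,\cdot,\cdot)$ at $\tau_{\eta+\zeta'}\bar m_h$ and at $m'_{t+h}$.

Put $\Gamma=1+(|\eta|+W^*_{t+h}+\zeta^*_{t+h})/\sqrt h$. It is independent of $\xi$, and $\E\Gamma^j\le C_j(1+|\eta|/\sqrt h)^j$. For $s\in[t+h',t+h]$, \eqref{traj} gives
\[
|X_s'-\xi|\le\Pi\Gamma(\sqrt h+h\br\xi),\qquad\bd_3(m_s',m)\le\Pi\Gamma\sqrt h .
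\]
By \eqref{holder}, the first error is at most $\Pi\br x^Ch^{5/4}\,\E\Gamma^C$. On $\{\br\xi^2h\le1\}$, \eqref{holder} also gives
\[
|X'_{t+h}-\bar X_h-\eta-\zeta'|\le\int_{t+h'}^{t+h}|\mathsf a(s,X_s',m_s')-\mathsf a(t,\xi,m)|\,ds\le\Pi\Gamma^C\br\xi^{3/2}h^{5/4}.
\]
Now apply \eqref{Ulip} with $W^0$ frozen. Use the second entry of the minimum on this event and the first entry on its complement. This bounds the second error and proves \eqref{eh}.

\textbf{Step 2: summing the scales.} Let $h_k=2^{-k}(T-t)$. Summing geometric series under the integral gives
\begin{equation}\label{dini}
\sum_{k:\,h_k\le\delta}\omega_2(h_k)\le C\delta^{1/4}+C\int\br y^3\min\{1,(\br y^2\delta)^{1/4}\}\,m(dy).
\end{equation}
For $\delta\le T$ the right side is bounded by $\Pi$. It tends to zero with $\delta$, uniformly on compact subsets of $\cP_3$.

The function $\delta_k=g_{h_k}-g_{h_{k+1}}$ is the convolution of $e_{h_{k+1},h_k}$ with a Gaussian of covariance $\sigma_0h_kI$. So for $|\eta|^2\le h_k$ and $j\le3$, \eqref{eh} yields
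\[
h_k^{j/2}|D^j\delta_k(\eta)|+|g_{h_k}(\eta)-g_0(\eta)|\le\Pi\br x^Ch_k\,\omega_2(h_k).
\]
Up to a constant, $g_{h_0}$ is an average of translates of $G$. Its derivatives of orders two and three are therefore bounded.

Let $Q$ be the second order Taylor polynomial of $g_{h_0}$ at $0$, minus the sum of those of the $\delta_k$. The series converges by \eqref{dini}, and its coefficients are bounded by $\Pi\br x^C$. For $h_{l+1}<|\eta|^2\le h_l$, write $g_0=g_{h_0}-\sum_{k<l}\delta_k-(g_{h_l}-g_0)$. The preceding bounds give
\[
|g_0(\eta)-Q(\eta)|\le\Pi\br x^C|\eta|^2\Big(|\eta|+\sum_k\omega_2(h_k)\min\{1,|\eta|/\sqrt{h_k}\}\Big).
\]
By \eqref{dini} this is $o(|\eta|^2)$, uniformly on compact subsets of $[0,T)\times\R^d\times\cP_3$. The coefficients of $Q$ are thus uniform limits, on such sets, of difference quotients of $U$. Hence they are continuous. The expansion holds at every point $(t,x+\eta,\tau_\eta m)$, so the converse of Taylor's theorem finishes the proof.
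\end{proof}

\subsection{Completing the proof of Theorem \ref{thm.main}}
We use the following form of It\^o's formula. Suppose that $V:\cP_3\to\R$ has a continuous linear derivative, and that $D_mV$ and $D_{ym}V$ are continuous and are $O(\br y^2)$ and $O(\br y^3)$ on bounded sets of measures. If $dY=a\,ds+\sqrt2\,dW$ with $Y^*_T,a_T^*\in L^3$, then
\begin{equation}\label{ito}
dV(\cL(Y_s))=\E\big[a_s\cdot D_mV+\tr D_{ym}V\big](\cL(Y_s),Y_s)\,ds .
\end{equation}
To prove it, express each increment along a partition through $\frac{\delta V}{\delta m}$, apply the ordinary It\^o formula in $y$, and use dominated convergence.

\begin{proof}[Proof of existence]
Let $t+h<T$ and freeze $W^0$. The measure $\tau_{-\zeta_s}m_s$ is the law of $X_t+\int_t^s\alpha(X)+\sqrt2W_s$. Apply \eqref{ito} and the ordinary It\^o formula to
\[
s\longmapsto U\big(t+h,\ x+\zeta_{t+h}+\sqrt2W_s,\ \tau_{\zeta_{t+h}-\zeta_s}m_s\big),\qquad s\in[t,t+h],
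\]
and insert the result in \eqref{dpp}. By Lemma \ref{lem.cont}, \eqref{main.x} and \eqref{main.m},
\[
\E\,U(t+h,x+\zeta_{t+h},\tau_{\zeta_{t+h}}m)-U(t,x,m)=h\Big(\cH-\Delta_{\rm id}U-\int\mathsf a(t,y,m)\cdot D_mU\,m(dy)\Big)+o(h).
\]
By Proposition \ref{prop.trans}, the expectation on the left equals $U(t+h,x,m)+\sigma_0h\Delta_{\rm com}U(t,x,m)+o(h)$. So \eqref{ME} holds with the right derivative in time. All the other terms are continuous and of polynomial growth. Hence $U$ is $C^1$ in $t$ and satisfies Definition \ref{def.sol}.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $U'$ be a classical solution. Define $\nu'_{t,m}$ and $\mathsf a'$ from $U'$ as before. By Lemma \ref{lem.static}, $\mathsf a'$ is continuous for $t<T$, $|\mathsf a'|\le C(|x|+\lambda(m))$, and $\Phi(\nu'_{t,m})=(\mathrm{Id},\mathsf a'(t,\cdot,m))_\#m$.

Fix $(t,m)$ and partitions $(s_i)$ of $[t,T]$ whose mesh tends to zero as $n\to\infty$. Let $(X^n,a^n)$ start from $m$ and use the control $a^n_s=\mathsf a'(s_i,X^n_{s_i},m^n_{s_i})$ on $[s_i,s_{i+1})$, where $m_s^n=\cL(X_s^n|\cF_T^0)$. Let $\mu^n$ be its flow. Gronwall's lemma, applied first to $\lambda(m^n_s)$ and then to $X^n$, shows that these are strategies with a common constant. For frozen $W^0$, the measures $m_s^n$ therefore lie in a compact subset of $\cP_3$. By uniform continuity on compact sets,
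\[
\gamma^n_s=a^n_s-\mathsf a'(s,X_s^n,m_s^n)\longrightarrow0\quad\text{almost surely, for each }s<T .
\]
Moreover $|\gamma^n_s|\le C(|X^n_t|+W_T^*+\Lambda_T)$. The same statements hold for the scheme $X^{n,x}$ that starts from $x$ and uses the measures $m^n$.

Let $(Y,b)$ be a strategy from $x$, with flow $\nu$. We compute the expected increment of $U'(s,Y_s,m_s^n)$ on each interval of a fine partition. First change the time. Then translate both arguments by the increment of $\zeta$, which produces $\sigma_0\Delta_{\rm com}U'$. Finally, with $W^0$ frozen, move the remaining variables using \eqref{ito} and the ordinary It\^o formula. The bounds in Definition \ref{def.sol} allow us to pass to the limit, first on $[t,T']$ and then as $T'\uparrow T$. Using \eqref{ME}, and writing $\hat\mu_s=\Phi(\nu'_{s,m_s^n})$, we get
\[
J(\nu;\mu^n)-U'(t,x,m)=\E\int_t^T\big[L(Y_s,b_s,\hat\mu_s)+b_s\cdot D_xU'+H(Y_s,D_xU',\hat\mu_s)\big]ds+o(1).
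\]
The error consists of the term $D_mU'\cdot\gamma^n$, averaged over the population, and of a term controlled by $\bd_1(\hat\mu_s,\mu^n_s)\le\E^0|\gamma_s^n|$. It tends to zero by dominated convergence, uniformly over strategies from $x$ with a given constant.

The integrand above is comparable to $|b_s-\mathsf a'(s,Y_s,m_s^n)|^2$. Take for $Y$ the best response to $\mu^n$, and then $X^{n,x}$. It follows that both $u_t^{\mu^n}(x)$ and the cost of $X^{n,x}$ converge to $U'(t,x,m)$. Both are $O(\br x^2)$ uniformly in $n$, so integration against $m$ gives $\gap(\mu^n)\to0$. By Proposition \ref{prop.eq} and \eqref{ulip}, $u_t^{\mu^n}(x)\to U(t,x,m)$. Hence $U'=U$.
\end{proof}

\section{Optimality of the third moment}\label{sec.6}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
It suffices to treat $d=1$, since $G$ can be taken to depend on first coordinates only. Put $\sigma=1+\sigma_0$ and $\theta_0=T-t_0$.

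\textbf{Step 1: the data.} Choose a smooth function $F$ with $F(z)\ge\frac12(z-5)^2$, and with equality outside a compact subset of $(1,10)$. We also require that $\min F=3$, that the minimum is attained only at $4$ and $7$, and that $F''(4)>F''(7)>0$. Put
\[
\chi(z)=F(z)-\tfrac12(z-5)^2,\qquad R_n=10^n,\qquad g(z)=\theta_0^{-1}\sum_{n\ge1}R_n^2\,\chi(z/R_n).
\]
The summands have disjoint supports. So $g\ge0$, and each derivative of $g$ of order at least two is bounded. Let $\psi$ be smooth, with $\psi(z)=z$ for $z\ge1$ and $\psi(z)=0$ for $z\le0$. Set
\[
G(x,m)=g(x)+m(\psi).
\]
Assumption \ref{as.reg} holds, and Assumption \ref{as.LL} holds with equality.

The optimal feedback does not depend on the environment. By the Hopf--Cole transformation, an agent at $y$ with remaining time $\theta=T-t$ has a terminal position $Z$ with law
\[
\pi_{\theta,y}(dz)\propto\exp\Big(-\frac1{2\sigma}\Big[g(z)+\frac{(z-y)^2}{2\theta}\Big]\Big)dz .
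\]
Moreover
\begin{equation}\label{explicit}
U(t,x,m)=u(\theta,x)+\int v(\theta,y)\,m(dy),\qquad u=-2\sigma\log e^{\sigma\theta\Delta}e^{-g/(2\sigma)},\quad v(\theta,y)=\pi_{\theta,y}(\psi).
\end{equation}
The function $v$ is continuous, and $|v|\le C\br y$ by \eqref{traj}. Thus \eqref{explicit} extends continuously to $\cP_q$ for $q\ge1$. The extension is unique because $\cP_3$ is dense. Differentiating under the integral gives
\begin{gather*}
u_{yy}=\frac1\theta-\frac{\operatorname{Var}Z}{2\sigma\theta^2},\qquad v_y=\frac{\operatorname{Cov}(\psi(Z),Z)}{2\sigma\theta},\\
v_{yy}=\frac{\operatorname{Cov}(\psi(Z),(Z-\E Z)^2)}{(2\sigma\theta)^2},\qquad v_\theta=\frac{\operatorname{Cov}(\psi(Z),(Z-y)^2)}{4\sigma\theta^2}.
\end{gather*}

\textbf{Step 2: one layer.} Let $y_n=5R_n$, with $n$ large, and let $\theta\in[\theta_0-R_n^{-2},\theta_0]$. Under $\pi_{\theta,y_n}$, the density of $Z/R_n$ is proportional to
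\[
\exp\Big(-\frac{R_n^2}{2\sigma\theta_0}F_n(z)-b(z-5)^2\Big),\qquad b=\frac{R_n^2}{4\sigma}\Big(\frac1\theta-\frac1{\theta_0}\Big)\in[0,C].
\]
Here $F_n\ge F$, with equality on $[1,10]$. By Laplace's method, this law is asymptotic to $p\delta_4+(1-p)\delta_7$, together with all its moments and uniformly in $b$, where
\[
\frac p{1-p}=\Big(\frac{F''(7)}{F''(4)}\Big)^{1/2}e^{3b}.
\]
The weight $p$ stays away from $0$ and $1$. At $\theta=\theta_0$ we have $p\ne\frac12$, so the limit law has nonzero variance and nonzero third central moment. This proves (1). Furthermore,
\[
\operatorname{Cov}\big(\psi(Z),(Z-y_n)^2\big)=\big(9p(1-p)+o(1)\big)R_n^3.
\]
So there are $c>0$ and $n_0$ such that
\begin{equation}\label{layer}
v_\theta(\theta,y_n)\ge cR_n^3\qquad\text{for }n\ge n_0,\quad\theta_0-R_n^{-2}\le\theta\le\theta_0 .
\end{equation}

\textbf{Step 3: summing the layers.} Let $m_*$ be the probability measure proportional to $\sum_{n\ge n_0}R_n^{-3}\delta_{y_n}$. It belongs to $\cP_q$ for every $q<3$. Use \eqref{layer} when $R_n^2h\le1$, and $|v|\le C\br y$ otherwise. We find
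\[
\sum_{n\ge n_0}R_n^{-3}\,\frac{v(\theta_0,y_n)-v(\theta_0-h,y_n)}h\ge c\,\#\{n\ge n_0:R_n^2h\le1\}-C\sum_{n:\,R_n^2h>1}\frac1{R_n^2h}.
\]
The last sum is bounded, while the counting term tends to infinity as $h\downarrow0$. Since $u$ is smooth, \eqref{explicit} gives (2).
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem.grad}, \ref{lem.chain} and \ref{lem.lin}}\label{app}

For $s<r$, let $\Gamma=1+\sqrt2|W_r-W_s|+2\sup_{[s,r]}|\zeta-\zeta_s|$. It is independent of $\cF_s$ and has moments of all orders. We have $\Lambda_r\le\Gamma\Lambda_s$ and $w_r(y+B_r-B_s)\le\Gamma w_s(y)$.

Suppose that $|\psi|\le\chi\varpi_r$, where the function $\psi$ and the random variable $\chi$ are $\cF_r^0$-measurable. Differentiate the Gaussian density of $W_r-W_s$, use the Cauchy--Schwarz inequality, and interpolate. This gives, for $i=0,1$,
\begin{equation}\label{smooth}
|D^iP_{s,r}\psi|+(r-s)^{1/4}[D^iP_{s,r}\psi]\le C(r-s)^{-i/2}(\E_s\chi^2)^{1/2}\varpi_s .
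\end{equation}
The same estimate holds for $\varpi^\kappa=\varpi(1+\kappa w)^l$, uniformly in $\kappa\in(0,1]$.

\begin{proof}[Proof of Lemma \ref{lem.grad}]
Let $M_\kappa$ be the best constant in $|DV|\le M_\kappa\Psi w\varpi^\kappa$. It is finite by hypothesis. Given $(s,y)$, freeze $W^0$ up to time $s$. Use \eqref{mild} with $r=(s+h)\wedge T$, where $h=\eps^2w_s(y)^{-2}$ and $\eps\in(0,1]$.

In the term $P_{s,r}V_r$, put the derivative on the kernel if $r<T$ and on $V_T$ if $r=T$. Put it on the kernel in the term containing $F$, and on the function in the term containing $F'$. For the latter, note that $\int_s^r(\E_s\phi_\theta^2)^{1/2}d\theta\le h^{1/2}\Psi_s$. By \eqref{smooth},
\[
|DV_s(y)|\le C\big(\eps^{-1}+\eps KM_\kappa\big)\Psi_sw_s(y)\varpi^\kappa_s(y).
\]
Choose $\eps$ with $CK\eps\le\frac12$. Then $M_\kappa\le C$, and we let $\kappa\to0$.

For $[DV]$, use the same decomposition with $\eps=1$. Each term acquires a factor $h^{-1/4}=w^{1/2}$. For the term containing $F'$, this follows from
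\[
\int_s^r(\theta-s)^{-1/4}(\E_s\phi_\theta^2)^{1/2}d\theta\le Ch^{1/4}\Psi_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.chain}]
For $s<r$,
\[
V_r(X_r)-V_s(X_s)=\int_s^ra_\theta\cdot DV_r(X_\theta+B_r-B_\theta)\,d\theta+\big[V_r(X_s+B_r-B_s)-V_s(X_s)\big].
\]
By \eqref{mild}, this has the same conditional expectation given $\cF_s$ as
\[
\int_s^r\big[a_\theta\cdot DP_{\theta,r}V_r(X_\theta)-(F_\theta+F'_\theta)(X_s+B_\theta-B_s)\big]d\theta .
\]
By \eqref{mild} and \eqref{smooth}, $|DP_{\theta,r}V_r-DV_\theta|\le C(r-\theta)^{1/2}\Psi_\theta\varpi_\theta$. Sum over a partition and let the mesh tend to zero. Dominated convergence shows that $M$ is a martingale. It has a continuous version because the filtration is Brownian.

The same argument applies under the equivalent measure for which $W$ has a constant drift $e$. Under that measure, $M-\sqrt2\int e\cdot DV(X)\,ds$ is therefore a martingale. By Girsanov's theorem, $M-e\cdot\langle M,W\rangle$ is a local martingale under the same measure. This identifies the bracket.
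\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.lin}]
Let $b^N$ be the composition of $b$ with a smooth bounded map that is the identity on the ball of radius $N$ and has uniformly bounded derivative. By \eqref{smooth}, the map
\[
V\longmapsto P_{s,T}g+\int_s^TP_{s,\theta}(b^N_\theta\cdot DV_\theta+F'_\theta)\,d\theta
\]
is a contraction for the norm $\sup e^{-\gamma(T-s)}(|V|+|DV|)/(\Psi w^2)$, provided $\gamma$ is large. Let $V^N$ be its fixed point. By Lemma \ref{lem.chain},
\[
V_s^N(y)=\E_s\Big[g(X^N_T)+\int_s^TF'_r(X^N_r)\,dr\Big],
\]
where $X^N$ starts from $(s,y)$ with drift $b^N$. By \eqref{traj}, $|V^N|\le C_K\Psi w$, and $V^N$ converges pointwise to the same expression with drift $b$. Lemma \ref{lem.grad} with $\varpi=w$ bounds $DV^N$ and $[DV^N]$ uniformly in $N$. So the convergence holds in $C^1_{\rm loc}$, and we can pass to the limit in \eqref{mild}.

Suppose now that $\phi\le K\Lambda^2\Psi$. The gradient of each Picard iterate has source
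\[
D^2V\,b^N+(Db^N)^\top DV+DF',
\]
evaluated at the previous iterate. The last two terms are $O(\Psi w^4)$, and $b^N$ is bounded. With the same exponential factor in the norm, \eqref{smooth} shows that the second derivatives of the iterates, and their H\"older seminorms, are bounded by $C_N\Psi w^4$.

Hence $V^N$ is $C^2$ and $DV^N$ has the displayed source. This source is bounded by $C_K(w|D^2V^N|+\Psi w^4)$, uniformly in $N$. Apply Lemma \ref{lem.grad} to $DV^N$ with $\varpi=w^2$, and let $N\to\infty$.
\end{proof}

\end{document}
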